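\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\lims}{\mathcal{J}_G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cdim}{c.dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Conformal dimension of limit spaces via a linear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Nekrashevych's theorem that the Ahlfors-regular conformal dimension of the limit space of a contracting self-similar group is the critical exponent of the combinatorial moduli of its Schreier graphs. One linear recursion with positive coefficients produces both the quasi-morphism and the regular measure, and an induction in the style of Frink's lemma produces the metric. The same construction describes the dimension in terms of functions of finite $p$-energy.
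\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Boundaries of hyperbolic groups, and spaces carrying an expanding map, have metrics that are canonical only up to quasisymmetry. Minimizing the Hausdorff dimension over such a class leads to Pansu's conformal dimension~\cite{pansu}; for the dynamical setting see~\cite{HP}. We consider its Ahlfors-regular version. Carrasco Piaggio~\cite{CP}, and independently Keith and Kleiner in unpublished work, identified it with a critical exponent of combinatorial moduli, building on Keith and Laakso~\cite{KL}. Other treatments and extensions are given in~\cite{kigami,sh,ESS,murugan}, and a related formula for graph maps in~\cite{PT}.

Nekrashevych~\cite{nek} recently proved an algebraic form of this theorem. Let $G$ be a contracting self-similar group acting on the set $\xs$ of words over an alphabet $\alb$. Let $\nuke$ be its nucleus, and $\cdim(G)$ the Ahlfors-regular conformal dimension of its limit space $\lims$. The graph $\G_n$ has vertex set $\alb^n$ and, for every $(s,v)\in\nuke\times\alb^n$, an edge from $v$ to $s(v)$ labeled by the section $s|_v$. A path is \emph{essential} if its labels multiply to an element outside $\nuke$. A non-negative function $\rho$ on the edges is \emph{admissible} if it gives every essential path length at least $1$. For $p>0$ put
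\[
M_p(n)=\inf_{\rho\text{ admissible}}\ \sum_{e}\rho(e)^p,\qquad
\theta_p=\lim_{n\to\infty}M_p(n)^{\frac1{np}}.
\]
Our purpose is a simpler proof of the following result, which is \cite[Theorems~1.3 and~4.12]{nek}. The remaining terms are defined in Sections~\ref{s:groups} and~\ref{s:metrics}.

\begin{theorem}
\label{th:main}
Let $G$ be a contracting self-similar group and let $p>0$.
\begin{enumerate}
\item If $p>\cdim(G)$, then $\theta_p<1$.
\item If $\theta_p<1$, then there are a positive $G$-quasi-invariant quasi-morphism $\nu\colon\xs\to(0,\infty)$ and a visual metric associated with $\nu$ which is quasisymmetric to the uniform metrics and Ahlfors $p$-regular.
\end{enumerate}
Consequently, $\cdim(G)=\inf\{p>0\colon\theta_p<1\}$.
\end{theorem}

The group need not be finitely generated, faithful, or regular, and $\lims$ need not be connected or locally connected. In (2) the dimension is exactly $p$, and $\nu$ is defined on $\xs$ itself, with no passage to a power of the alphabet.

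The difficulty lies in (2). The known proofs multiply an admissible function across scales, and then correct the product non-linearly so that neighbors get comparable weights. They show that the resulting chain metric does not collapse, and obtain a measure in a further step. In~\cite{nek} the correction comes from geodesics in a reweighted self-similarity complex, the metric from a surgery on chains of tiles of different levels, and the measure from an entropy estimate and Patterson's construction. We make three changes.

First, the weight is defined by the \emph{linear} recursion~\eqref{eq:rec}. Comparability of neighbors follows because two of its terms bound each other, and quasi-multiplicativity follows from linearity. The weight is a probability distribution on every level, so the regular measure is just its weak limit.

Second, the lower bound for the chain metric is one induction on the number of steps of the chain. It uses no error terms and no normal form for chains.

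Third, in (1), a pigeonhole argument shows that essential paths are not small. This replaces the lifting of metrics and measures to the limit $G$-space.

Several ingredients are borrowed. The general scheme of (2) is that of~\cite{KL,CP,nek}, and the small term in~\eqref{eq:rec} does the job of the non-linear correction in~\cite{CP,nek}. The induction on chains is modeled on Frink~\cite{frink}. Taking a root of a doubling measure as a distance goes back to David and Semmes~\cite{DS}. The volume estimate in (1) is the usual one~\cite{CP,ESS}, and so is the cutting of paths that proves submultiplicativity~\cite{BK13,CP,nek}. Linear recursions of a similar kind describe self-similar measures with overlaps~\cite{yung} and random walks on graphs of tiles~\cite{kaimanovich,LQ}. We do not know of an earlier use of them for this theorem. Our argument relies on self-similarity, and we do not claim a new proof of the theorem of~\cite{CP} for general metric spaces.

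The construction also gives the second main result of~\cite{nek} (Theorem~6.4 there), an analogue of a theorem of Bourdon and Kleiner~\cite{BK15}. It concerns the algebras $\mathcal D_p$ and $\mathcal D_{p,\lambda}$ of continuous functions whose discrete $p$-energies are summable, respectively $O(\lambda^n)$.

\begin{theorem}
\label{th:algebras}
The algebra $\mathcal D_p$ is dense in $C(\lims)$ if and only if $\theta_p<1$. In that case, the infimum of the numbers $\lambda$ for which $\mathcal D_{p,\lambda}$ is dense equals $\theta_p^p$.
\end{theorem}

In~\cite{nek} the last number is written as $\theta_p$. With the normalizations used there and here the $p$th power is needed; see Example~\ref{ex:circle}.

\subsection{Structure of the paper}

Section~\ref{s:groups} fixes notation. Section~\ref{s:metrics} introduces weights and shows that a normalized weight makes its visual metric Ahlfors regular. Theorem~\ref{th:main}, together with the existence of the limit $\theta_p$, is proved in Section~\ref{s:modulus}. Section~\ref{s:algebras} proves Theorem~\ref{th:algebras}. No result of~\cite{nek} or~\cite{CP} is used in the proofs.

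\section{Self-similar groups}
\label{s:groups}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of the words, points, and levels involved. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Main definitions}

Our reference is~\cite{book}. Fix a self-similar group $G$ and a basis $\alb$ of its biset. All we need from this structure is a length-preserving action of $G$ on $\xs$ and \emph{sections} $g|_v\in G$ satisfying $g|_\emptyset=g$ and
\[
g(uv)=g(u)\,g|_u(v),\qquad g|_{uv}=g|_u|_v,\qquad (gh)|_v=g|_{h(v)}\,h|_v.
\]
We assume that $|\alb|\ge2$, since otherwise the limit space is a point.

The group is \emph{contracting} if some finite set contains, for each $g\in G$, the sections $g|_v$ at all sufficiently long words $v$. The least such set is the \emph{nucleus}
\[
\nuke=\bigcup_{g\in G}\bigcap_{n\ge0}\{g|_v\colon |v|\ge n\}.
\]
Thus $1\in\nuke=\nuke^{-1}$, and each of the sets $\nuke\subset\nuke^2\subset\nuke^3$ is closed under taking sections. Moreover,
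\begin{equation}
\label{eq:periodic}
h|_w=h\ \text{ for a non-empty word }w\quad\Longrightarrow\quad h\in\nuke,
\end{equation}
because then $h=h|_{ww\ldots w}$. Fix $k_0\ge1$ such that
\begin{equation}
\label{eq:k0}
h|_y\in\nuke\quad\text{for all }h\in\nuke^3\text{ and }|y|\ge k_0.
\end{equation}

\subsection{The limit space}

Call two words \emph{adjacent}, and write $u\sim v$, if $v\in\nuke(u)$. This relation is reflexive and symmetric, and it passes to suffixes of equal length. For a left-infinite sequence $\xi\in\xmo$, let $\xi[n]$ be its suffix of length $n$, and put
\[
\ell(\xi,\zeta)=\sup\{n\colon \xi[n]\sim\zeta[n]\}.
\]
By~\eqref{eq:k0}, we have $\ell(\xi,\xi')\ge\min(\ell(\xi,\zeta),\ell(\zeta,\xi'))-k_0$. The \emph{limit space} $\lims$ is the quotient of the compact space $\xmo$ by the equivalence relation $\ell(\xi,\zeta)=\infty$. We denote points of $\lims$ by sequences representing them. A change of representatives alters $\ell$ by at most $k_0$.

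\section{Metrics on $\lims$}
\label{s:metrics}

\subsection{Ahlfors-regular metrics}

A metric on $\lims$ is \emph{uniform} if $d(\xi,\zeta)\asymp e^{-\alpha\ell(\xi,\zeta)}$ for some $\alpha>0$. Such metrics exist for small $\alpha$ by the usual chain construction, and they induce the quotient topology. A metric $d$ is \emph{quasisymmetric} to $d'$ if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{d(\xi,\zeta)}{d(\xi,\zeta')}\le\eta\left(\frac{d'(\xi,\zeta)}{d'(\xi,\zeta')}\right)\qquad\text{whenever }\xi\ne\zeta'.
\]
This is an equivalence relation, and equivalent metrics induce the same topology~\cite{heinonen}. A metric is \emph{Ahlfors $p$-regular} if some measure satisfies $\mu(B(\xi,R))\asymp R^p$ for all $\xi$ and all positive $R$ not exceeding the diameter. Its Hausdorff dimension is then $p$. The number $\cdim(G)$ is the infimum of those $p$ for which some Ahlfors $p$-regular metric is quasisymmetric to the uniform ones.

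\subsection{Quasi-morphisms and weights}

Following~\cite{nek}, a function $\nu\colon\xs\to[0,\infty)$ is a \emph{quasi-morphism} if $\nu(uv)-\nu(u)-\nu(v)$ is bounded. It is \emph{positive} if $\nu(v)\to\infty$ as $|v|\to\infty$, and \emph{$G$-quasi-invariant} if $\nu(g(v))-\nu(v)$ is bounded for each $g\in G$. A \emph{visual metric associated with $\nu$} is a metric on $\lims$ such that, for some $\alpha>0$,
\[
d(\xi,\zeta)\asymp \exp\bigl(-\alpha\,\nu(\xi[\ell(\xi,\zeta)])\bigr).
\]
Here and below such expressions are read as $0$ when $\ell(\xi,\zeta)=\infty$. (In~\cite{nek} the value of $\nu$ is maximized over representatives, which changes it by a bounded amount.) We use a multiplicative form of these notions.

\begin{defi}
A \emph{weight} is a function $m\colon\xs\to(0,1]$ such that
\begin{itemize}
\item[(W1)] $m(u)\asymp m(v)$ for $u\sim v$;
\item[(W2)] $m(uv)\asymp m(u)m(v)$ for all $u,v$;
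\item[(W3)] $m(v)\lesssim\tau^{|v|}$ for some $\tau\in(0,1)$.
\end{itemize}
It is \emph{normalized} if $\sum_{v\in\alb^n}m(v)=1$ for every $n$. A \emph{$p$-metric} of $m$ is a metric on $\lims$ with $d(\xi,\zeta)^p\asymp m(\xi[\ell(\xi,\zeta)])$.
\end{defi}

By (W2) and (W3), there is $\sigma\in(0,1)$ such that
\begin{equation}
\label{eq:scales}
\sigma^{j-i}\le \frac{m(\xi[j])}{m(\xi[i])}\lesssim\tau^{j-i}\qquad\text{for all }\xi\in\xmo\text{ and }i\le j.
\end{equation}

\begin{proposition}
\label{pr:regular}
Let $d$ be a $p$-metric of a weight $m$. Then $\nu=1-\frac1p\log m$ is a positive $G$-quasi-invariant quasi-morphism, $d$ is a visual metric associated with $\nu$, and $d$ is quasisymmetric to the uniform metrics. If $m$ is normalized, then $d$ is Ahlfors $p$-regular.
\end{proposition}

\begin{proof}
Given $g\in G$, choose $j$ with $g|_u\in\nuke$ for all $u\in\alb^j$. For these $u$ we have $m(g(uv))\asymp m(g|_u(v))\asymp m(v)\asymp m(uv)$, with constants depending on $g$. So $\nu$ is quasi-invariant. The other claims about $\nu$ restate the definitions.

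Put $t=\ell(\xi,\zeta)-\ell(\xi,\zeta')$. By~\eqref{eq:scales}, $d(\xi,\zeta)/d(\xi,\zeta')\lesssim\max(\sigma^{t/p},\tau^{t/p})$. For a uniform metric the same ratio is comparable to $e^{-\alpha t}$. This proves quasisymmetry.

Let $m$ be normalized. Fix $\omega\in\xmo$, and let $\mu$ be a weak limit point of the probability measures on $\xmo$ that give mass $m(w)$ to $\omega w$ for each $w\in\alb^n$. Cylinders are clopen, and $\sum_{u\in\alb^j}m(uv)\asymp m(v)$ by (W2), so $\mu(\xmo v)\asymp m(v)$. By (W1), the set
\[
U_n=\{\zeta\colon\ell(\xi,\zeta)\ge n\}=\bigcup_{s\in\nuke}\xmo s(\xi[n])
\]
has measure comparable to $m(\xi[n])$. Given a positive $R$ not exceeding the diameter, take the least $n$ with $m(\xi[n])\le R^p$. By~\eqref{eq:scales}, $m(\xi[n])\asymp R^p$, and the preimage of $B(\xi,R)$ in $\xmo$ lies between $U_{n+j}$ and $U_{\max(n-j,0)}$ for a constant $j$. Hence the image of $\mu$ in $\lims$ gives this ball measure comparable to $R^p$.
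\end{proof}

\section{Combinatorial modulus}
\label{s:modulus}

\subsection{Definition}

The numbers $M_p(n)$ were defined in the introduction. A path in $\G_n$ is a sequence of edges $(s_1,v_0),\ldots,(s_r,v_{r-1})$ with $v_i=s_i(v_{i-1})$. Its \emph{label} is
\[
s_r|_{v_{r-1}}\cdots s_1|_{v_0}=(s_r\cdots s_1)|_{v_0},
\]
and it is essential if the label is not in $\nuke$. A path in $\G_{k+n}$ with vertices $y_iv_i$, where $y_i\in\alb^k$, has a \emph{head} in $\G_k$, with edges $(s_i,y_{i-1})$, and a \emph{tail} in $\G_n$, with edges $(s_i|_{y_{i-1}},v_{i-1})$. The tail has the same label as the path.

For a function $\rho\ge0$ on the edges of $\G_n$ and $v\in\alb^n$, put
\[
\rho^*(v)=3\max\{\rho(s,g(v))\colon s\in\nuke,\ g\in\nuke^2\}.
\]
Then
\begin{equation}
\label{eq:star}
\sum_v\rho^*(v)^p\le3^p|\nuke^2|\sum_e\rho(e)^p.
\end{equation}

\begin{lemma}
\label{lem:long}
Let $\rho$ be admissible, let $g_0,\ldots,g_{l-1}\in\nuke^3$, and let $v_{j+1}=g_j(v_j)$. If $(g_{l-1}\cdots g_0)|_{v_0}\notin\nuke$, then $\sum_{j<l}\rho^*(v_j)\ge1$.
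\end{lemma}

\begin{proof}
Each $g_j$ gives a path of three edges starting at $v_j$, of $\rho$-length at most $\rho^*(v_j)$. Their concatenation is essential.
\end{proof}

We will twice use the following way to \emph{cut} a sequence. Let $z_0,\ldots,z_r$ be points of a $G$-set with $z_{i+1}\in\nuke z_i$. Put $t_0=0$, and let $t_{j+1}$ be the first $t>t_j$ with $z_t\notin\nuke z_{t_j}$, for as long as there is one. Let $t_l$ be the last index so defined. Then $z_{t_{j+1}}\in\nuke^2z_{t_j}$ and $z_r\in\nuke z_{t_l}$. So, if $l\ge1$,
\begin{equation}
\label{eq:cut}
\text{each term of }z_{t_0},\ldots,z_{t_{l-1}},z_r\text{ is sent to the next by an element of }\nuke^3.
\end{equation}

\subsection{Asymptotic $p$-modulus}

\begin{proposition}
\label{pr:submult}
The limit $\theta_p$ exists, and $\theta_p<1$ if and only if $M_p(n)\to0$.
\end{proposition}

\begin{proof}
Let $\rho_1$ and $\rho_2$ be admissible on $\G_k$ and $\G_n$. We claim that
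\[
\rho(s,yv)=\rho_1(s,y)\max_{g\in\nuke}\rho_2^*(g(v))
\]
is admissible on $\G_{k+n}$. Take an essential path with vertices $y_0v_0,\ldots,y_rv_r$, and let $h_i$ be the label of the first $i$ edges of its head. Then $h_0=1$, $h_{i+1}\in\nuke h_i$, and $v_i=h_i(v_0)$. Also $h_r|_{v_0}\notin\nuke$, so $h_r\notin\nuke$. Cut the sequence $(h_i)$ in $G$; we have $l\ge1$.

Between $t_j$ and $t_{j+1}$ the head has label $h_{t_{j+1}}h_{t_j}^{-1}\notin\nuke$, so it has $\rho_1$-length at least $1$. Since $v_i\sim v_{t_j}$ for $t_j\le i<t_{j+1}$, this piece of the path has $\rho$-length at least $\rho_2^*(v_{t_j})$. The elements in~\eqref{eq:cut} multiply to $h_r$, so $\sum_{j<l}\rho_2^*(v_{t_j})\ge1$ by Lemma~\ref{lem:long}. This proves the claim.

By~\eqref{eq:star} we get $M_p(k+n)\le CM_p(k)M_p(n)$ with $C=3^p|\nuke||\nuke^2|$. Fekete's lemma gives $\theta_p^p=\inf_n(CM_p(n))^{1/n}$, and both assertions follow.
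\end{proof}

\subsection{From a metric to admissible functions}

Put $n_0=|\nuke|^{|\nuke|^2}$, and fix $\omega\in\xmo$.

\begin{lemma}
\label{lem:far}
If $v_0,\ldots,v_r$ are the vertices of an essential path in $\G_n$ with $n\ge n_0$, then $\ell(\omega v_0,\omega v_i)<n_0$ for some $i$.
\end{lemma}

\begin{proof}
Passing to the tail, we may assume that $n=n_0$. Suppose that all $v_i$ lie in $V=\nuke(v_0)$. For $0\le j\le n_0$, let $L_j\colon\nuke\times V\to\nuke$ send $(s,v)$ to the section of $s$ at the prefix of $v$ of length $j$. There are at most $n_0$ maps from $\nuke\times V$ to $\nuke$, so $L_j=L_{j'}$ for some $j<j'$.

The label $h_j$ of the head of the path in $\G_j$ is the product of the values of $L_j$ on the edges of the path. Hence $h_j=h_{j'}$. But $h_{j'}$ is a section of $h_j$ at a non-empty word, so $h_j\in\nuke$ by~\eqref{eq:periodic}. The label of the path is a section of $h_j$, so it lies in $\nuke$ too. This is a contradiction.
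\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $d$ be quasisymmetric to a uniform metric and Ahlfors $Q$-regular, with measure $\mu$ and $Q<p$. On the edges of $\G_n$ define
\[
\rho_n(s,v)=d(\omega v,\omega s(v)).
\]
The metric $d$ and the uniform metric induce the same compact topology. Therefore $\max\rho_n\to0$, and there is $r_0>0$ such that $d(\xi,\zeta)\ge r_0$ whenever $\ell(\xi,\zeta)<n_0$. By Lemma~\ref{lem:far} and the triangle inequality, $\rho_n/r_0$ is admissible for $n\ge n_0$.

By quasisymmetry, there is $H\ge1$ such that $\ell(\xi,\zeta)\le\ell(\xi,\zeta')$ implies $d(\xi,\zeta')\le Hd(\xi,\zeta)$. Since $\ell(\omega v,\omega s(v))\ge n$, every point $\zeta$ of the open ball $B(\omega v,\rho_n(s,v)/H)$ satisfies $\ell(\omega v,\zeta)>n$, and so $\zeta[n]\sim v$. Thus a point belongs to these balls for at most $|\nuke|^2$ edges $(s,v)$. It follows that $\sum_e\rho_n(e)^Q\lesssim\mu(\lims)$, whence
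\[
M_p(n)\lesssim\sum_e\rho_n(e)^p\lesssim(\max\rho_n)^{p-Q}\longrightarrow0.
\]
By Proposition~\ref{pr:submult}, $\theta_p<1$.
\end{proof}

\subsection{From an admissible function to a weight}
\label{ss:weight}

Suppose that $\theta_p<1$. By~\eqref{eq:star}, we can choose $k\ge k_0$ and an admissible function $\rho$ on $\G_k$ with $|\nuke|\sum_y\rho^*(y)^p<1$. For $y\in\alb^k$ put
\[
a(y)=\rho^*(y)^p+\eps|\nuke^2|,
\]
where $\eps>0$ is so small that
\[
\Lambda=\sum_{y\in\alb^k}\bigl(|\nuke|\,a(y)+\eps|\nuke^2|\bigr)<1.
\]
In particular, $a(y)<1$ and $\eps<1$. Choose $b>0$ with $\Lambda+b|\alb|\le1$.

Define $m(w)=|\alb|^{-|w|}$ for $|w|<k$. If $|w|\ge k$, write $w=yv=xu$ with $y\in\alb^k$ and $x\in\alb$, and put
\begin{equation}
\label{eq:rec}
m(w)=\underbrace{a(y)\sum_{g\in\nuke}m(g(v))}_{A(w)}
+\underbrace{\eps\sum_{g\in\nuke^2}m(g(v))}_{E(w)}
+\underbrace{b\,m(u)\vphantom{\sum_{g\in\nuke^2}}}_{F(w)}.
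\end{equation}
The term $A$ carries the admissible function, $E$ keeps neighbors comparable, and $F$ supplies the remaining mass. Since $G$ permutes each level, the sums $S_n=\sum_{w\in\alb^n}m(w)$ satisfy
\begin{equation}
\label{eq:mass}
S_n=1\quad(n<k),\qquad S_n=\Lambda S_{n-k}+b|\alb|S_{n-1}\quad(n\ge k).
\end{equation}
Keeping one summand of $A$, we get
\begin{equation}
\label{eq:dominate}
m(yv')\ge\rho^*(y)^p\,m(v)\qquad\text{for all }y\in\alb^k\text{ and }v'\sim v.
\end{equation}

\begin{proposition}
\label{pr:weight}
The function $m$ is a weight.
\end{proposition}

\begin{proof}
(W1) We prove by induction on $|w|$ that
\begin{equation}
\label{eq:harnack}
m(h(w))\le\eps^{-1}m(w)\qquad\text{for all }h\in\nuke^3.
\end{equation}
This is clear for $|w|<k$. Let $w=yv=xu$ as in~\eqref{eq:rec}, and put $s=h|_y$. Then $s\in\nuke$ by~\eqref{eq:k0}, and $h(w)=h(y)s(v)=h(x)h|_x(u)$. We have
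\begin{align*}
A(h(w))&=a(h(y))\sum_{g\in\nuke}m(gs(v))\le\sum_{g\in\nuke^2}m(g(v))=\eps^{-1}E(w),\\
E(h(w))&=\eps\sum_{g\in\nuke^2}m(gs(v))\le|\nuke^2|\,m(v)\le\eps^{-1}A(w),\\
F(h(w))&=b\,m(h|_x(u))\le\eps^{-1}F(w).
\end{align*}
The first line uses $\nuke s\subset\nuke^2$. The second uses the inductive hypothesis for $gs\in\nuke^3$, and $a(y)\ge\eps|\nuke^2|$. The third uses the hypothesis for $h|_x\in\nuke^3$. Adding the three lines gives~\eqref{eq:harnack}.

(W2) We always have $m(xu)\ge b\,m(u)$. In the notation of~\eqref{eq:rec}, this gives $m(v)\le b^{1-k}m(u)$, so $m(xu)\lesssim m(v)+m(u)\lesssim m(u)$ by~\eqref{eq:harnack}. Thus adding a letter on the left changes $m$ by a bounded factor. Together with~\eqref{eq:harnack}, this yields a constant $C$ such that
\begin{equation}
\label{eq:mult}
C^{-1}m(h(w))\,m(z)\le m(h(wz))\le C\,m(h(w))\,m(z)
\end{equation}
for all $h\in\nuke^3$, all $z\in\xs$, and all $w$ with $|w|<k$.

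Now~\eqref{eq:mult} extends to all $w$ by induction, with the same $C$. Indeed, for $w=yv=xu$, the recursion expresses $m(h(wz))$ as a positive linear combination of the numbers
\[
m\bigl((gh|_y)(vz)\bigr)\quad(g\in\nuke^2)\qquad\text{and}\qquad m\bigl(h|_x(uz)\bigr).
\]
It expresses $m(h(w))$ as the same combination with $z$ deleted. The elements $gh|_y$ and $h|_x$ lie in $\nuke^3$, so the hypothesis applies to every term. The case $h=1$ of~\eqref{eq:mult} is (W2).

(W3) The coefficients in~\eqref{eq:rec} add up to at most $\Lambda+b$, which is less than $1$ because $|\alb|\ge2$. By induction, $0<m(w)\le(\Lambda+b)^{\lfloor|w|/k\rfloor}$.
\end{proof}

\subsection{From the weight to a metric}

\begin{proposition}
\label{pr:metric}
The weight $m$ has a $p$-metric.
\end{proposition}

\begin{proof}
Write $\delta=m^{1/p}$. For $\xi,\zeta\in\xmo$ and $j=\ell(\xi,\zeta)$, put
\[
q(\xi,\zeta)=\max\bigl(\delta(\xi[j]),\delta(\zeta[j])\bigr)\asymp\delta(\xi[j]).
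\]
The \emph{cost} of a chain $\xi_0,\ldots,\xi_r\in\xmo$ is $\sum_{i<r}q(\xi_i,\xi_{i+1})$. Let $d(\xi,\zeta)$ be the infimum of the costs of chains from $\xi$ to $\zeta$. It is a pseudometric, and $d\le q$. By (W1) and~\eqref{eq:scales}, there is $c>0$ such that
\begin{equation}
\label{eq:c}
\delta(\xi[j])\ge c\,\delta(v)\qquad\text{whenever }v\sim\xi[n]\text{ and }j\le n+k.
\end{equation}

\smallskip
\noindent\emph{Claim. If $\xi_0[n]\not\sim\xi_r[n]$, then the chain $\xi_0,\ldots,\xi_r$ costs at least $c\,\delta(\xi_0[n])$.}
\smallskip

We use induction on $r$, for all $n$ at once. Write $v_i=\xi_i[n]$. We may assume that $v_i\sim v_0$ for all $i<r$, since otherwise the inductive hypothesis applies to an initial part of the chain. If $\ell(\xi_i,\xi_{i+1})<n+k$ for some $i<r$, then this one step costs at least $c\,\delta(v_0)$ by~\eqref{eq:c}. This covers the case $r=1$.

Otherwise, consecutive words $\xi_i[n+k]=y_iv_i$ are adjacent. Cut this sequence of words. If $l\le1$, then $y_rv_r\in\nuke^3(y_0v_0)$, so $v_r\sim v_0$ by~\eqref{eq:k0}, which is false. Hence $l\ge2$, and each subchain $\xi_{t_j},\ldots,\xi_{t_{j+1}}$, for $j<l$, has fewer than $r$ steps. Its ends have non-adjacent suffixes of length $n+k$. By the inductive hypothesis and~\eqref{eq:dominate}, it costs at least
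\[
c\,\delta(y_{t_j}v_{t_j})\ge c\,\rho^*(y_{t_j})\,\delta(v_0).
\]
The product $g$ of the elements in~\eqref{eq:cut} sends $y_0v_0$ to $y_rv_r$. So $g|_{y_0}(v_0)=v_r$, and therefore $g|_{y_0}\notin\nuke$. Lemma~\ref{lem:long} gives $\sum_{j<l}\rho^*(y_{t_j})\ge1$. The subchains have no step in common, so adding their costs proves the claim.

For $\ell(\xi,\zeta)<\infty$, apply the claim with $n=\ell(\xi,\zeta)+1$. By~\eqref{eq:scales} we get $d(\xi,\zeta)\gtrsim q(\xi,\zeta)$. Thus $d\asymp q$. In particular, $d$ vanishes exactly on equivalent pairs, and it descends to a $p$-metric on $\lims$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Take $b=(1-\Lambda)/|\alb|$. By Proposition~\ref{pr:weight} and~\eqref{eq:mass}, $m$ is a normalized weight. It has a $p$-metric by Proposition~\ref{pr:metric}, and Proposition~\ref{pr:regular} gives all the stated properties. In particular $\cdim(G)\le p$, which together with (1) proves the formula for $\cdim(G)$.
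\end{proof}

\section{Algebras $\mathcal D_p$}
\label{s:algebras}

\subsection{Definitions}

For $f\in C(\lims)$, $\omega,\omega'\in\xmo$, and $g\in G$, put
\[
\mathcal E_n(f;\omega,\omega',g)=\sum_{v\in\alb^n}|f(\omega v)-f(\omega'g(v))|^p.
\]
We say that $f\in\mathcal D_p$ if $\sum_n\mathcal E_n<\infty$ for every choice of $\omega,\omega',g$, and that $f\in\mathcal D_{p,\lambda}$ if $\mathcal E_n=O(\lambda^n)$ for every such choice. This is \cite[Definition~6.1]{nek}, with points of the limit $G$-space represented by elements of $\xmo\times G$.

\subsection{Density of the algebras}

\begin{proof}[Proof of Theorem~\ref{th:algebras}]
The set of pairs of sequences with $\ell(\xi,\zeta)<n_0$ is compact, and each such pair represents two different points of $\lims$. So any dense subspace of $C(\lims)$ contains finitely many functions $f_i$ with $\sum_i|f_i(\xi)-f_i(\zeta)|\ge1$ on this set. By Lemma~\ref{lem:far}, the function $(s,v)\mapsto\sum_i|f_i(\omega v)-f_i(\omega s(v))|$ is admissible on $\G_n$ for $n\ge n_0$. Hence
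\[
M_p(n)\lesssim\sum_i\sum_{s\in\nuke}\mathcal E_n(f_i;\omega,\omega,s).
\]
Thus density of $\mathcal D_p$ implies $\theta_p<1$, and density of $\mathcal D_{p,\lambda}$ implies $\theta_p^p\le\lambda$.

Conversely, let $\theta_p^p<\lambda<1$. In Subsection~\ref{ss:weight} we can choose $k$, $\rho$, and $\eps$ so that $\Lambda<\lambda^k$, and then $b$ so that $\Lambda\lambda^{-k}+b|\alb|\lambda^{-1}\le1$. Then~\eqref{eq:mass} gives $S_n\le\lambda^{n-k}$. Let $d$ be a $p$-metric of $m$. If $g|_u\in\nuke$ for all $u\in\alb^j$, then $\ell(\omega v,\omega'g(v))\ge|v|-j$. So $d(\omega v,\omega'g(v))^p\lesssim m(v)$, with a constant depending on $g$. Every $d$-Lipschitz function therefore satisfies $\mathcal E_n\lesssim S_n\lesssim\lambda^n$, and lies in $\mathcal D_{p,\lambda}\subset\mathcal D_p$. Lipschitz functions are dense in $C(\lims)$.
\end{proof}

\begin{example}
\label{ex:circle}
For the binary adding machine, $\lims$ is the circle and $\theta_p=2^{\frac1p-1}$ for $p>1$; see \cite[Example~4.10]{nek}. A smooth function has $\mathcal E_n=O(2^n2^{-np})$. So $\mathcal D_{p,\lambda}$ is dense already for $\lambda=2^{1-p}=\theta_p^p$, which is smaller than $\theta_p$.
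\end{example}

\end{document}
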